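\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Nn{\mathcal N}
\newcommand\E{\mathcal E}
\newcommand\la{\lambda}
\newcommand\ze{\zeta}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\e{\mathrm e}
\DeclareMathOperator\hol{Hol}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\wno{wno}
\begin{document}

\title[Extremal discs in $\C$-convex domains]{Weak extremals are extremals in every $\C$-convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

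\begin{abstract}
An analytic disc in a domain $\Omega\subset\C^n$ is a weak $m$-extremal if its values at some $m$ points are extremal interpolation data, and an $m$-extremal if this is so at any $m$ points. The two notions were known to agree in convex domains for $m=2$, and for all $m$ in the classical Cartan domains and in certain convex ellipsoids. We prove that they agree for all $m$ in every convex domain, which settles a problem left open by Kosi\'nski and Zwonek and by Warszawski. We show that the same is true in every $\C$-convex domain, with no assumption of boundedness or boundary regularity and with repeated nodes allowed.

We deduce that extremal data are exactly the solvable data on the boundary of the Pick body, and we attach to each disc a degree that behaves like the degree of a Blaschke product. For balanced pseudoconvex domains we prove a converse: the two notions agree only if the domain is convex.
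\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Pick's theorem \cite{Pick} has a consequence in which the interpolation nodes do not appear. If an analytic self-map $f$ of the unit disc $\D$ solves an extremal interpolation problem with $m$ nodes, then $f$ is a Blaschke product of degree less than $m$. The values of $f$ at \emph{any} $m$ nodes are then again extremal data. In other words, extremality is a property of $f$ and $m$ alone.

The same question can be asked when the target is a domain $\Omega\subset\C^n$. Say that an analytic map $f:\D\to\Omega$ is \emph{extremal at} distinct points $\la_1,\dots,\la_m\in\D$ if no analytic map from a neighbourhood of the closed disc into $\Omega$ takes the same values as $f$ at these points. Following Agler, Lykova and Young \cite{ALY}, we call $f$ an \emph{$m$-extremal} if it is extremal at every choice of $m$ points. Following Kosi\'nski and Zwonek \cite{KZ}, we call it a \emph{weak $m$-extremal} if it is extremal at some choice. It is the weak notion that arises when one solves an interpolation problem. The two can differ: the universal covering map of an annulus is a weak $2$-extremal, but it is not injective and so is not a $2$-extremal.

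In a bounded convex domain every weak $2$-extremal has an analytic left inverse, by Lempert's theorem \cite{Le81,JP}, and is therefore a $2$-extremal. For $m\geq3$ this argument breaks down. The natural analogue of a left inverse is a function $F:\Omega\to\D$ for which $F\circ f$ is a Blaschke product of degree less than $m$, and such a function need not exist even in a convex domain \cite{KZ,Wa}. Kosi\'nski and Zwonek \cite{KZ} nevertheless proved that weak $m$-extremals are $m$-extremals in the classical Cartan domains. Warszawski \cite{Wa} proved it for a class of convex complex ellipsoids which includes the $C^2$-smooth ones. The case of a general convex domain was left open in these papers, and we know of no later solution.

We solve the problem in a wider class. A domain is \emph{$\C$-convex} if each complex line that meets it does so in a connected and simply connected set.

\begin{theorem}\label{main}
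Let $\Omega$ be a $\C$-convex domain in $\C^n$ and let $m\geq2$. Every weak $m$-extremal in $\Omega$ is an $m$-extremal.
\end{theorem}

The theorem applies to all convex domains. It also applies to nonconvex domains which arise in $\mu$-synthesis, such as the symmetrised bidisc and the tetrablock, since these are $\C$-convex \cite{NPZ,Zw}. A fuller version, Theorem \ref{full}, allows repeated nodes.

For bounded convex domains there is a short proof, which we give first. The general case needs a different method. The established route to extremal discs in a $\C$-convex domain is to exhaust it by strongly linearly convex domains and to use Lempert's dual maps \cite{Le84}. Such an exhaustion is known for smooth boundaries \cite{Ja}, but its existence in general is listed as open by Nikolov and Zwonek \cite{NZ}. We use neither an exhaustion nor dual maps. We compare $f$ with a competing disc $g$ along the complex lines that join $f(\ze)$ to $g(\ze)$. This yields a scalar Riemann--Hilbert problem with simply connected fibres. A count of zeros shows that its solutions obey an estimate which does not depend on the shape of the fibres, and this uniformity takes the place of boundary regularity. Riemann--Hilbert methods have been applied to extremal problems with simply connected fibres in \cite{Fo,HM,We}, and with smooth $\C$-convex fibres in \cite{Wh}.

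Among balanced domains the hypothesis of Theorem \ref{main} cannot be relaxed.

\begin{theorem}\label{converse}
For a balanced pseudoconvex domain $\Omega\subset\C^n$ the following are equivalent.

{\rm (i)} $\Omega$ is convex;

{\rm (ii)} for every $m\geq2$, every weak $m$-extremal in $\Omega$ is an $m$-extremal;

{\rm (iii)} every weak $2$-extremal in $\Omega$ is a $2$-extremal.
\end{theorem}

Theorem \ref{main} is proved in Sections \ref{slices} to \ref{nodes}, and some consequences are drawn in Section \ref{degree}. Theorem \ref{converse} is proved in Section \ref{balanced}.

We shall use the following notation. The closed unit disc is $\Delta$ and the unit circle is $\T$. We write $\hol(\D,\Omega)$ for the analytic maps from $\D$ to $\Omega$, and $\hol(\Delta,\Omega)$ for the maps into $\Omega$ that are analytic on some neighbourhood of $\Delta$. The disc algebra is $A(\D)$, and $A(\D,\Omega)$ consists of the maps in $A(\D)^n$ that send all of $\Delta$ into $\Omega$. The winding number about $0$ of a continuous map $w:\T\to\C\setminus\{0\}$ is $\wno w$. Zeros are counted with multiplicity, and ``smooth'' means $C^\infty$. Convergence of analytic maps is uniform convergence on compact subsets of $\D$ unless we say otherwise.

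\section{Extremal discs and convex domains}\label{convex}

It is convenient to record a set of nodes as a polynomial. Let $\Nn_m$ be the set of monic polynomials of degree $m$ whose zeros all lie in $\D$; thus $\Nn_0=\{1\}$.

\begin{definition}
Two analytic maps $f,g$ \emph{agree on} $P\in\Nn_m$ if $(f-g)/P$ is analytic at the zeros of $P$. A map $f\in\hol(\D,\Omega)$ is \emph{extremal on} $P$ if no member of $\hol(\Delta,\Omega)$ agrees with $f$ on $P$.
\end{definition}

When $P$ has simple zeros this is the notion of the Introduction. For any analytic $f:\D\to\C^n$ there is a unique $\C^n$-valued polynomial of degree less than $m$ that agrees with $f$ on $P$. We call it the \emph{remainder} of $f$ modulo $P$. By Cauchy's formula it depends continuously on $f$.

\begin{lemma}\label{mix}
Let $\Omega$ be a bounded convex domain, let $K\subset\Omega$ be compact and let $c>0$. Let $H:\D\to\C^n$ be bounded and analytic. Suppose that almost every radial limit of $H$ has the form $(1-t)x+ty$ with $x\in\overline\Omega$, $y\in K$ and $c\leq t\leq1$. Then, for every $P\in\Nn_m$, some member of $\hol(\Delta,\Omega)$ agrees with $H$ on $P$.
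\end{lemma}
\begin{proof}
Choose $\delta>0$ such that $y+z\in\Omega$ whenever $y\in K$ and $|z|\leq\delta$. If $|z|\leq c\delta$ then almost all radial limits of $H+z$ lie in $\overline\Omega$, and so $H+z$ maps $\D$ into $\overline\Omega$ by Poisson's formula. Hence $H(\D)$ is relatively compact in $\Omega$. For $\rho<1$ close to $1$, add to $H(\rho\ze)$ the remainder of $H(\ze)-H(\rho\ze)$ modulo $P$. The result has the required properties.
\end{proof}

For a polynomial $P$ of degree $m$ let $P^*(\ze)=\ze^m\overline{P(1/\bar\ze)}$. Then $PP^*=\ze^m|P|^2$ on $\T$, and if $P\in\Nn_m$ then $P^*$ has no zero in $\Delta$.

\begin{proposition}\label{convexcase}
Let $\Omega$ be a bounded convex domain and let $P,Q\in\Nn_m$. If $f\in\hol(\D,\Omega)$ is extremal on $P$ then it is extremal on $Q$.
\end{proposition}
\begin{proof}
Suppose that $g\in\hol(\Delta,\Omega)$ agrees with $f$ on $Q$. Put
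\[
\psi=c\,\frac{PP^*}{QQ^*},\qquad H=f+\psi\,(g-f),
\]
where $c>0$ is so small that $0<\psi\leq1$ on $\T$. The map $H$ is bounded and analytic on $\D$, and it agrees with $f$ on $P$. By Lemma \ref{mix}, with $K=g(\T)$, the map $f$ is not extremal on $P$.
\end{proof}

Convex combinations with rational weights that are real on $\T$ are also used, for another purpose, in \cite[Section 1.2]{NZ}. In a $\C$-convex domain the segment from $f(\ze)$ to $g(\ze)$ has to be replaced by an arc over whose shape we have no control. The next two sections provide a substitute for the weight $\psi$.

\section{Slices of a $\C$-convex domain}\label{slices}

\begin{definition}
An open set $W\subset\T\times\C$ is \emph{admissible} if each fibre $W_\ze=\{w:(\ze,w)\in W\}$ is a simply connected domain that contains $0$ and $1$. A \emph{section} of $W$ is a continuous function $w$ on $\T$ such that $w(\ze)\in W_\ze$ for all $\ze$. A section is \emph{contractible} if it is homotopic to $0$ through sections.
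\end{definition}

Let $\Omega$ be $\C$-convex and let $u,g\in A(\D,\Omega)$. Then
\begin{equation}\label{defW}
W(u,g)=\{(\ze,w)\in\T\times\C: u(\ze)+w\,(g(\ze)-u(\ze))\in\Omega\}
\end{equation}
is admissible. Indeed, its fibre over $\ze$ is $\C$ if $g(\ze)=u(\ze)$, and is otherwise an affine image of the intersection of $\Omega$ with a line.

We need one theorem about $\C$-convex domains: they are \emph{linearly convex} \cite{APS,Ho}. That is, for each $p\notin\Omega$ there is a complex affine function that vanishes at $p$ and has no zero in $\Omega$.

\begin{lemma}\label{inside}
Let $\Omega$ be $\C$-convex, let $u,g\in A(\D,\Omega)$ and let $w$ be a contractible section of $W(u,g)$. If $h\in A(\D)^n$ and $h=u+w(g-u)$ on $\T$, then $h\in A(\D,\Omega)$.
\end{lemma}
\begin{proof}
The loops $h|_\T$ and $u|_\T$ are homotopic in $\Omega$. If $\ell$ is an affine function with no zero in $\Omega$, it follows that $\wno(\ell\circ h)=\wno(\ell\circ u)=0$. Thus $\ell\circ h$ has no zero in $\Delta$. Linear convexity now gives $h(\Delta)\subset\Omega$.
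\end{proof}

The fibres of an admissible set need not vary continuously, but they contain a smooth family of discs. For a plane domain $V$ containing $0$ and $1$, let $\E(V)$ be the set of smooth orientation-preserving embeddings $E:3\Delta\to V$ such that $E(0)=0$ and $E(1)=1$.

\begin{lemma}\label{discs}
If $W$ is admissible then there is a smooth map $(\ze,x)\mapsto\Phi_\ze(x)$ on $\T\times3\Delta$ such that $\Phi_\ze\in\E(W_\ze)$ for every $\ze\in\T$.
\end{lemma}
\begin{proof}
We first show that, for simply connected $V$, the set $\E(V)$ is nonempty and any two of its members are joined in it by a smooth path. There is an orientation-preserving diffeomorphism of $V$ onto $\C$ that fixes $0$ and $1$, so we may take $V=\C$. For $E\in\E(\C)$ put
\[
E_\tau(x)=E(\tau x)/E(\tau),\qquad 0<\tau\leq1 .
\]
This is a path in $\E(\C)$ with $E_1=E$. It extends smoothly to $\tau=0$, where it takes the form $x\mapsto\re x+b\im x$ with $\im b>0$. The maps of this form constitute a convex subset of $\E(\C)$. The assertion follows, on reparametrising the paths to be constant near their ends.

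A compact subset of $W_\ze$ lies in $W_{\ze'}$ for all $\ze'$ near $\ze$. We can therefore divide $\T$ into closed arcs $I_1,\dots,I_N$, in cyclic order, and find embeddings $E^i$ such that $E^i\in\E(W_\ze)$ for all $\ze\in I_i$. At the common endpoint $\ze_i$ of $I_i$ and $I_{i+1}$ (indices modulo $N$), join $E^i$ to $E^{i+1}$ by a smooth path in $\E(W_{\ze_i})$ that is constant near its ends. The union of the images along this path is compact, so it lies in $W_\ze$ for all $\ze$ in a short arc $J_i$ about $\ze_i$. Take the $J_i$ to be disjoint. Let $\Phi_\ze$ traverse the $i$th path as $\ze$ traverses $J_i$, and let $\Phi_\ze=E^i$ on the rest of $I_i$.
\end{proof}

\section{A scalar interpolation problem}\label{scalar}

\subsection{The Riemann--Hilbert problem}
The following theorem is due to \v Snirel'man \cite{Sn} and Forstneri\v c \cite{Fo}; see also \cite{We}.

\begin{theorem}\label{RH}
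Let $\gamma:\T\times\T\to\C$ be smooth. Suppose that, for every $\ze\in\T$, the map $\gamma(\ze,\cdot)$ is an embedding whose image $\gamma_\ze$ surrounds $0$. For each $b\in\gamma_1$ there is exactly one $s\in A(\D)$ without zeros in $\Delta$ such that $s(1)=b$ and $s(\ze)\in\gamma_\ze$ for all $\ze\in\T$. This function is smooth on $\T$.
\end{theorem}

Let $(\ze,x)\mapsto\Psi_\ze(x)$ be a smooth map from $\T\times3\Delta$ to $\C$ such that each $\Psi_\ze$ is an orientation-preserving embedding that fixes $0$. For $0<|a|<3$, Theorem \ref{RH} provides a unique zero-free $s_a\in A(\D)$ such that
\begin{equation}\label{defsa}
s_a(1)=\Psi_1(a),\qquad s_a(\ze)\in\Psi_\ze(|a|\T)\quad\mbox{for all }\ze\in\T .
\end{equation}
Put $s_0=0$. The next fact is standard, but we include the argument.

\begin{lemma}\label{cont}
The map $a\mapsto s_a$ is continuous from $3\D$ to $A(\D)$ with the supremum norm.
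\end{lemma}
\begin{proof}
Continuity at $0$ follows from the maximum principle. Fix $a\neq0$ and write $\rho_\ze=|\Psi_\ze^{-1}|$. Let $X$ be the Banach space of functions in $A(\D)$ that are H\"older continuous of order $\frac12$ on $\T$. The map
\[
\ph\longmapsto\Big(\ze\mapsto\rho_\ze\big(s_a(\ze)\e^{\ph(\ze)}\big),\ \ \arg\Psi_1^{-1}\big(s_a(1)\e^{\ph(1)}\big)\Big)
\]
is of class $C^1$ from a neighbourhood of $0$ in $X$ to $C^{1/2}(\T,\R)\times\R$. The derivative at $0$ of its first component is $\ph\mapsto\re(\bar N s_a\ph)$, where $N(\ze)\in\C$ is the gradient of $\rho_\ze$ at $s_a(\ze)$.

Write $s_a(\ze)=\Psi_\ze(x(\ze))$. The nonzero vectors
\[
\tau^{-1}\big(\Psi_\ze(x)-\Psi_\ze((1-\tau)x)\big),\qquad 0<\tau\leq1,
\]
deform $s_a$ into $d\Psi_\ze(x)x$, which has positive scalar product with $N$. Hence $\wno(\bar Ns_a)=0$, and so $\bar Ns_a=r\e^{\chi}$ on $\T$ for some smooth $r>0$ and some $\chi\in X$. Since harmonic conjugation preserves $C^{1/2}(\T)$, the derivative of the first component is surjective, and its kernel is spanned over $\R$ by $\ii\e^{-\chi}$. This function does not vanish at $1$, so it moves $s_a(1)$ with nonzero speed along the curve $\Psi_1(|a|\T)$. The derivative of the second component is therefore nonzero on it.

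By the inverse function theorem, for $a'$ near $a$ there is a zero-free solution $s_a\e^\ph$ of the conditions \eqref{defsa} for $a'$, and $\ph$ depends continuously on $a'$. By uniqueness this solution is $s_{a'}$.
\end{proof}

\subsection{Counting zeros}
For the rest of this section we fix $m\geq1$, a polynomial $Q\in\Nn_m$ and an integer $j$ with $0\leq j<m$. Given an admissible set $W$ and a polynomial $R\in\Nn_j$, choose $\Phi$ as in Lemma \ref{discs}, and let $s_a$ be the functions \eqref{defsa} for
\begin{equation}\label{defPsi}
\Psi_\ze=\frac{Q(\ze)}{R(\ze)}\,\Phi_\ze .
\end{equation}

\begin{lemma}\label{count}
For $|a|<3$ the function $Rs_a/Q$ is a contractible section of $W$. The function $Rs_a-Q$ has exactly $m$ zeros in $\D$ if $|a|<1$, and at most $j$ zeros in $\D$ if $1\leq|a|<3$.
\end{lemma}
\begin{proof}
The case $a=0$ is clear. Otherwise let $w=Rs_a/Q$ on $\T$. Then $w(\ze)=\Phi_\ze(x(\ze))$ for a continuous function $x$ of constant modulus $|a|$. The sections $\Phi_\ze(\tau x(\ze))$, $0\leq\tau\leq1$, contract $w$ to $0$.

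If $|a|<1$ then these sections avoid $\Phi_\ze(1)=1$, so that $\wno(w-1)=0$. Thus $Rs_a-Q=Q(w-1)$ has $m$ zeros.

If $|a|>1$ then $w(\ze)\neq\Phi_\ze(\tau)$ for $0\leq\tau\leq1$. Hence $\wno(w-1)=\wno w=j-m$, and $Rs_a-Q$ has $j$ zeros.

The case $|a|=1$ follows from the last case by Lemma \ref{cont} and Hurwitz's theorem. Here $Rs_a-Q$ is not identically zero, because $Rs_a$ has fewer zeros than $Q$.
\end{proof}

The conclusion about zeros makes no reference to $W$. We combine it with a form of Montel's theorem.

\begin{lemma}\label{montel}
Let $L\subset\D$ be compact. For $\nu=1,2,\dots$ let $\la_\nu\in L$, let $R_\nu\in\Nn_j$ have all its zeros in $L$, and let $s_\nu$ be analytic and zero-free on $\D$. Suppose that each $R_\nu s_\nu-Q$ has at most $m$ zeros in $\D$, and that $s_\nu(\la_\nu)\to0$. Then $s_\nu\to0$.
\end{lemma}
\begin{proof}
It is enough to show that every subsequence has a further subsequence that tends to $0$. We may therefore assume that $R_\nu\to R\in\Nn_j$ and $\la_\nu\to\la\in L$. Let $Z$ be the zero set of $QR$.

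Consider an open disc whose closure lies in $\D\setminus Z$. For large $\nu$ the function $R_\nu s_\nu/Q$ is analytic and zero-free on this disc, and takes the value $1$ at most $m$ times. An analytic $(m+1)$th root of it must omit one of the $(m+1)$th roots of unity, and so a suitable branch of the root omits both $0$ and $1$. By Montel's theorem these branches form a normal family. Consequently a subsequence of $(s_\nu)$ converges locally uniformly on $\D\setminus Z$, either to $\infty$ or to an analytic function.

In the first case the maximum principle gives $1/s_\nu\to0$ on the whole of $\D$, contrary to $s_\nu(\la_\nu)\to0$. In the second case it shows that $s_\nu$ converges on the whole of $\D$. The limit vanishes at $\la$, and is therefore identically zero by Hurwitz's theorem.
\end{proof}

\subsection{Small solutions}
In the next statement no relation is assumed between the sets $W_\nu$.

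\begin{proposition}\label{small}
Let $L$, $\la_\nu$ and $R_\nu$ be as in Lemma {\rm\ref{montel}}. Let $(W_\nu)$ be any sequence of admissible sets and let $\sigma_\nu\to0$ in $\C$. Then for all large $\nu$ there is $s_\nu\in A(\D)$ such that

{\rm (i)} $s_\nu(\la_\nu)=\sigma_\nu$;

{\rm (ii)} $R_\nu s_\nu/Q$ is a contractible section of $W_\nu$;

{\rm (iii)} $s_\nu\to0$ as $\nu\to\infty$.
\end{proposition}
\begin{proof}
Let $s_{\nu,a}$ be the functions constructed above from $W_\nu$ and $R_\nu$. We claim that there is $\eps>0$ such that, for all large $\nu$,
\begin{equation}\label{lower}
|s_{\nu,a}(\la_\nu)|\geq\eps\qquad\mbox{whenever }|a|=2 .
\end{equation}
If not, then along a subsequence there are $a_\nu\in2\T$ with $s_{\nu,a_\nu}(\la_\nu)\to0$. Lemmas \ref{count} and \ref{montel} give $s_{\nu,a_\nu}\to0$, and so $R_\nu s_{\nu,a_\nu}-Q\to-Q$. By Hurwitz's theorem this function eventually has at least $m$ zeros. By Lemma \ref{count} it has at most $j<m$. This contradiction proves the claim.

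For each $z\in\Delta$ the loop $a\mapsto s_{\nu,a}(z)$, $|a|=2$, avoids $0$. By Lemma \ref{cont} it depends continuously on $z$. For $z=1$ it has winding number $1$, by \eqref{defsa}, and so the same holds for $z=\la_\nu$. In view of \eqref{lower}, the continuous map $a\mapsto s_{\nu,a}(\la_\nu)$ on $2\Delta$ takes every value of modulus less than $\eps$.

For large $\nu$ we can thus choose $a$ with $s_{\nu,a}(\la_\nu)=\sigma_\nu$, and we put $s_\nu=s_{\nu,a}$. Property (ii) holds by Lemma \ref{count}. Property (iii) follows from Lemmas \ref{count} and \ref{montel}, applied to those terms which are not identically zero.
\end{proof}

\section{Independence of the nodes}\label{nodes}

Throughout this section $\Omega\subset\C^n$ is $\C$-convex. We show first that if $f$ fails to be extremal on some $Q\in\Nn_m$, then discs close to $f$ can be corrected at one more node, provided that fewer than $m$ nodes are to be kept fixed.

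\begin{proposition}\label{step}
Let $f\in\hol(\D,\Omega)$ agree on $Q\in\Nn_m$ with some $g\in\hol(\Delta,\Omega)$. Let $0\leq j<m$, and let $R_\nu\in\Nn_j$ have their zeros in a fixed compact subset of $\D$. Suppose that
\[
\la_\nu\to\la\in\D,\qquad v_\nu\to0\mbox{ in }\C^n,\qquad u_\nu\in A(\D,\Omega),\qquad u_\nu\to f .
\]
Then for all large $\nu$ there is $\ph_\nu\in A(\D)^n$ such that
\[
\ph_\nu(\la_\nu)=v_\nu,\qquad u_\nu+R_\nu\ph_\nu\in A(\D,\Omega),\qquad \ph_\nu\to0 .
\]
\end{proposition}
\begin{proof}
Let $k=(g-f)/Q$, which is analytic on $\D$. Choose $\delta>0$ so that $g+Qc$ maps $\Delta$ into $\Omega$ for every $c\in\C^n$ with $|c|\leq\delta$.

Suppose first that $v_\nu=\sigma_\nu e$, where $\sigma_\nu\to0$ and $e$ is a fixed vector with $|e-k(\la)|<\delta$. Let $r_\nu$ be the remainder of $u_\nu-f$ modulo $Q$. Then $r_\nu\to0$ uniformly on $\Delta$, and $(u_\nu-f-r_\nu)/Q\to0$. For $c_\nu\in\C^n$ define
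\[
g_\nu=g+r_\nu+Qc_\nu,\qquad
k_\nu=\frac{g_\nu-u_\nu}{Q}=k-\frac{u_\nu-f-r_\nu}{Q}+c_\nu .
\]
The first expression for $k_\nu$ shows that it is continuous up to $\T$, and the second that it is analytic on $\D$. Choose $c_\nu$ so that $k_\nu(\la_\nu)=e$. Then $c_\nu\to e-k(\la)$. It follows that $g_\nu\in A(\D,\Omega)$ for large $\nu$, and that the sequence $(k_\nu)$ converges.

Apply Proposition \ref{small} to the admissible sets $W_\nu=W(u_\nu,g_\nu)$ of equation \eqref{defW}, and put $\ph_\nu=s_\nu k_\nu$. Then $\ph_\nu(\la_\nu)=\sigma_\nu e$ and $\ph_\nu\to0$. On $\T$ we have
\[
u_\nu+R_\nu\ph_\nu=u_\nu+\frac{R_\nu s_\nu}{Q}\,(g_\nu-u_\nu),
\]
and so this map belongs to $A(\D,\Omega)$ by Lemma \ref{inside}.

In general, choose a basis $e_1,\dots,e_n$ of $\C^n$ in the open ball of radius $\delta$ about $k(\la)$. Write $v_\nu=\sum_i\sigma_{\nu,i}e_i$, so that $\sigma_{\nu,i}\to0$. The sequence $u_\nu+R_\nu\ph_\nu$ produced in the special case again lies in $A(\D,\Omega)$ and tends to $f$. We may therefore apply the special case to $e_1,\dots,e_n$ in succession, and add the $n$ corrections.
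\end{proof}

\begin{theorem}\label{full}
Let $\Omega\subset\C^n$ be $\C$-convex, let $f\in\hol(\D,\Omega)$ and let $m\geq1$. The following are equivalent.

{\rm (i)} For some $Q\in\Nn_m$, the map $f$ is not extremal on $Q$;

{\rm (ii)} for every $P\in\Nn_m$, the map $f$ is not extremal on $P$;

{\rm (iii)} for every $P\in\Nn_m$, the map $f$ is the limit of a sequence of members of $\hol(\Delta,\Omega)$ that agree with $f$ on $P$.
\end{theorem}
\begin{proof}
Only the implication (i) $\Rightarrow$ (iii) needs proof. Let $P(\ze)=\prod_{i=1}^m(\ze-\la_i)$. Choose $\rho_\nu\in(0,1)$ tending to $1$, and put
\[
F_\nu(\ze)=f(\ze/\rho_\nu)\quad(|\ze|<\rho_\nu),\qquad
R_{\nu,j}(\ze)=\prod_{i=1}^j(\ze-\rho_\nu\la_i).
\]
Note that $F_\nu\to f$ uniformly on each compact subset of $\D$. We show by induction on $j=0,1,\dots,m$ that, for large $\nu$, there are maps $u_\nu\in A(\D,\Omega)$ which tend to $f$ and agree with $F_\nu$ on $R_{\nu,j}$.

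For $j=0$ take $u_\nu(\ze)=f(\rho_\nu\ze)$. Suppose that $u_\nu$ has been found for some $j<m$. The quotient $(F_\nu-u_\nu)/R_{\nu,j}$ is analytic on $\rho_\nu\D$. It tends to $0$ uniformly on any circle in $\D$ about $0$ that encloses all the $\la_i$, and hence also inside that circle. Its value $v_\nu$ at the point $\rho_\nu\la_{j+1}$ therefore tends to $0$. Apply Proposition \ref{step} at these points, with $R_\nu=R_{\nu,j}$. The maps $u_\nu+R_{\nu,j}\ph_\nu$ lie in $A(\D,\Omega)$, tend to $f$ and agree with $F_\nu$ on $R_{\nu,j+1}$. This completes the induction.

With $u_\nu$ as obtained for $j=m$, let $h_\nu(\ze)=u_\nu(\rho_\nu\ze)$. This map is analytic from $\rho_\nu^{-1}\D$ to $\Omega$, and $h_\nu\to f$. Since
\[
h_\nu(\ze)-f(\ze)=(u_\nu-F_\nu)(\rho_\nu\ze),
\]
it agrees with $f$ on $P$.
\end{proof}

Theorem \ref{main} is the equivalence of (i) and (ii) for polynomials with simple zeros.

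\section{The degree of an analytic disc}\label{degree}

\begin{definition}
Let $\Omega$ be $\C$-convex. The \emph{degree} $\deg_\Omega f$ of $f\in\hol(\D,\Omega)$ is the supremum of the integers $m$ for which the conditions of Theorem {\rm\ref{full}} hold.
\end{definition}

Thus $1\leq\deg_\Omega f\leq\infty$, and $f$ is an $m$-extremal if and only if $m>\deg_\Omega f$. When $\Omega=\D$, a nonconstant finite Blaschke product has its usual degree and every other map has infinite degree. By Theorem \ref{full} the degree may be computed at any nodes we please. The choice $P(\ze)=\ze^m$ shows that the Nevanlinna--Pick and Carath\'eodory--Fej\'er problems have the same extremal maps.

\begin{corollary}
Let $\Omega$ be $\C$-convex. A map $f\in\hol(\D,\Omega)$ is an $m$-extremal if and only if no member of $\hol(\Delta,\Omega)$ has the same first $m$ Taylor coefficients at $0$.
\end{corollary}

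For distinct points $\la_1,\dots,\la_m\in\D$, the \emph{Pick body} is the set
\[
\mathcal P=\{(h(\la_1),\dots,h(\la_m)):h\in\hol(\D,\Omega)\}\subset\C^{nm}.
\]

\begin{corollary}
Let $\Omega$ be $\C$-convex and let $f\in\hol(\D,\Omega)$. The point $(f(\la_1),\dots,f(\la_m))$ lies on the boundary of $\mathcal P$ if and only if $f$ is an $m$-extremal.
\end{corollary}
\begin{proof}
If $f$ is not an $m$-extremal then some $g\in\hol(\Delta,\Omega)$ takes the same values at the $\la_i$. Adding small polynomials to $g$ shows that the point is interior to $\mathcal P$.

Conversely, suppose that the point is interior. For $r>1$ close to $1$ there is then $h\in\hol(\D,\Omega)$ with $h(\la_i)=f(r\la_i)$ for all $i$. The map $h(\ze/r)$ belongs to $\hol(\Delta,\Omega)$ and takes the same values as $f$ at the points $r\la_i$. Hence $f$ is not an $m$-extremal.
\end{proof}

The freedom to choose the nodes also gives exact rules for multiplication and composition. These operations on extremals are studied in \cite{KZ,Wa}.

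\begin{proposition}
Let $\Omega$ be a bounded convex domain, let $f\in\hol(\D,\Omega)$ and let $B$ be a Blaschke product of finite degree $k\geq1$. Then

{\rm (i)} $\deg_\Omega(f\circ B)=k\deg_\Omega f$;

{\rm (ii)} if $\Omega$ is balanced then $\deg_\Omega(Bf)=k+\deg_\Omega f$.
\end{proposition}
\begin{proof}
(i) If $g\in\hol(\Delta,\Omega)$ agrees with $f$ at $m$ points then $g\circ B$ agrees with $f\circ B$ at $km$ points, counted with multiplicity. Hence $\deg_\Omega(f\circ B)\geq k\deg_\Omega f$.

Suppose that $d=\deg_\Omega f$ is finite and that $\deg_\Omega(f\circ B)>kd$. Choose distinct regular values $w_0,\dots,w_d\in\D$ of $B$, and let $B^{-1}(w_0)=\{a_1,\dots,a_k\}$. By Theorem \ref{full} some $G\in\hol(\Delta,\Omega)$ agrees with $f\circ B$ at $a_1$ and at all preimages of $w_1,\dots,w_d$. Let $S\in\Nn_{k-1}$ have zeros $a_2,\dots,a_k$, and let $C\in\Nn_{k-1}$ have as its zeros the $k-1$ critical points of $B$ in $\D$. Put $\omega=cSS^*/(CC^*)$, with $c>0$ chosen so that $0<\omega\leq1/k$ on $\T$, and define
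\[
H(w)=f(w)+\sum_{B(\ze)=w}\omega(\ze)\big(G(\ze)-f(w)\big).
\]
Since $\omega B'$ is analytic near $\Delta$, for any $\ph$ analytic near $\Delta$ the function
\[
\sum_{B(\ze)=w}\omega(\ze)\ph(\ze)=\frac1{2\pi\ii}\int_{|\ze|=r}\frac{\omega(\ze)B'(\ze)\ph(\ze)}{B(\ze)-w}\,d\ze
\]
extends analytically to a neighbourhood of $\Delta$; here $r>1$ is close to $1$. Thus $H$ is bounded and analytic on $\D$. It agrees with $f$ at $w_0,\dots,w_d$, and it satisfies the hypothesis of Lemma \ref{mix} with $K$ the convex hull of $G(\T)$. Hence $\deg_\Omega f\geq d+1$, a contradiction.

(ii) Let $Z\in\Nn_k$ have the same zeros as $B$, and let $P\in\Nn_m$. A map $G$ analytic near $\Delta$ agrees with $Bf$ on $ZP$ if and only if $G=Bg$, where $g$ is analytic near $\Delta$ and agrees with $f$ on $P$. By the maximum principle for the norm whose unit ball is $\Omega$, we have $G(\Delta)\subset\Omega$ if and only if $g(\Delta)\subset\Omega$. So $Bf$ is extremal on $ZP$ exactly when $f$ is extremal on $P$. Now apply Theorem \ref{full}.
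\end{proof}

\section{Balanced domains}\label{balanced}

Let $\Omega$ be a balanced pseudoconvex domain, and let $p$ be its Minkowski functional. Then $\Omega=\{p<1\}$, the function $p$ is plurisubharmonic, and $p(tz)=|t|p(z)$ for $t\in\C$; see \cite{JP}. In particular $p$ is upper semicontinuous, though it need not be continuous. The first step in the next proof is the usual device of touching a nonconvex function from above by a quadratic (compare \cite[Section 2.1]{Ho}).

\begin{lemma}\label{bump}
If $\Omega$ is not convex then there are $u,v\in\C^n$ and positive constants $c,C,t_0$ such that $p(v)=1$ and
\begin{equation}\label{saddle}
p(v+tu)\leq1-c(\re t)^2+C(\im t)^2\qquad\mbox{for } t\in\C,\ |t|\leq t_0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $p$ is not subadditive, there are $z_0$ and $w\neq0$ with $2p(z_0)>p(z_0+w)+p(z_0-w)$. Choose a real affine function $\ell$ on $\R$ and a number $\delta>0$ such that
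\[
\ell(\pm1)>p(z_0\pm w),\qquad \ell(0)+\delta<p(z_0).
\]
Consider the cylinder of points $z=z_0+xw+y$, where $-1\leq x\leq1$, $|y|\leq1$ and $y$ is orthogonal to $w$ for the real scalar product. On it define
\[
\psi(z)=\ell(x)+\delta(1-x^2)+M|y|^2>0 .
\]
By upper semicontinuity, $p-\psi<0$ on the boundary of the cylinder when $M$ is large, whereas $p-\psi>0$ at $z_0$. So $p-\psi$ attains a positive maximum at an interior point $v$, and $p(v)>0$. After dividing $v$ by $p(v)$ we have $p(v)=1$ and, for small $\xi\in\C^n$,
\begin{equation}\label{touch}
p(v+\xi)\leq1+\re\Lambda(\xi)+q(\xi),
\end{equation}
where $\Lambda$ is complex linear and $q$ is a real quadratic form with $q(w)<0$.

Let $\alpha=\Lambda(w)$ and $u=w-\alpha v$. For small $t\in\C$ put $\tau=t/(1-\alpha t)$. Then $v+\tau w=(1+\alpha\tau)(v+tu)$, and so \eqref{touch} gives
\[
p(v+tu)\leq\frac{1+\re(\alpha\tau)+q(\tau w)}{|1+\alpha\tau|}\leq1+q(tw)+O(|t|^3).
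\]
Now $q(tw)$ is a quadratic form in $\re t$ and $\im t$, in which the coefficient of $(\re t)^2$ is $q(w)<0$. The inequality \eqref{saddle} follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{converse}}]
By Theorem \ref{main}, (i) implies (ii), and clearly (ii) implies (iii). Suppose that $\Omega$ is not convex, and take $u,v,c,C,t_0$ as in Lemma \ref{bump}. We show that $f(\ze)=\ze v$ is a weak $2$-extremal but not a $2$-extremal.

If $g\in\hol(\Delta,\Omega)$ and $g(0)=0$ then $p(g(\ze)/\ze)<1$ on $\Delta$, by the maximum principle. Hence $g(\frac12)\neq\frac12v$, and $f$ is extremal at the points $0,\frac12$.

Now fix $\eps\in(0,t_0/2]$ so small that $\kappa=c\eps^2/4\leq1$. For $0<\la<1$ let $\beta=1-\la^2$ and
\[
g(\ze)=\big(1-\kappa(\ze^2-\la^2)\big)\big(\ze v+\ii\eps(\ze^2-\la^2)u\big).
\]
Then $g(\pm\la)=f(\pm\la)$. Let $\ze=\e^{\ii\theta}$. The second factor equals $\ze(v+tu)$, where
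\[
t=-\eps(1+\la^2)\sin\theta+\ii\eps\beta\cos\theta,\qquad |t|\leq t_0 .
\]
By \eqref{saddle},
\[
p(v+tu)\leq\exp\big(-4\kappa\sin^2\theta+C\eps^2\beta^2\big).
\]
For the first factor we have
\begin{align*}
|1-\kappa(\ze^2-\la^2)|^2&=1-2\kappa(\beta-2\sin^2\theta)+\kappa^2(\beta^2+4\la^2\sin^2\theta)\\
&\leq\exp\big(-\kappa\beta+8\kappa\sin^2\theta\big).
\end{align*}
Consequently $p\circ g\leq\exp(-\tfrac12\kappa\beta+C\eps^2\beta^2)$ on $\T$. For $\la$ close to $1$ this bound is less than $1$, and then $g\in\hol(\Delta,\Omega)$ by the maximum principle. Thus $f$ is not extremal at the points $\pm\la$.
\end{proof}

\section{Concluding remarks}

Lempert's theorem makes two assertions about an extremal disc in a convex domain: that its extremality does not depend on the two nodes, and that it has a left inverse. With more nodes the analogue of the second assertion fails. Theorem \ref{main} shows that the first holds for any number of nodes, and for all $\C$-convex domains. Our proof does not produce left inverses, even when $m=2$.

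The conclusion of Theorem \ref{main} is invariant under biholomorphic maps, so it cannot characterise $\C$-convexity in general. We end with two questions that our method does not answer.

\begin{question}
Let $\Omega$ be a taut domain whose Lempert function equals its Carath\'eodory distance. Is every weak $m$-extremal in $\Omega$ an $m$-extremal?
\end{question}

\begin{question}
Does the rule $\deg_\Omega(f\circ B)=\deg B\cdot\deg_\Omega f$ hold in every $\C$-convex domain?
\end{question}

\end{document}
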